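\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{High symbolic powers are Golod in every regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a regular local ring of any characteristic, and $I$ a nonzero proper ideal whose associated primes have height at most $h$. We show that the inclusions $I^{(n+h)}\subset I^{(n)}$ induce the zero map on every $\Tor$ against the residue field, and that $S/I^{(k)}$ is Golod for all $k\geq 2h$. The same holds for ordinary powers, their integral closures and their saturations, with $h$ the analytic spread. For any Noetherian local ring $R$, the map $R\to R/I^k$ is Golod for all proper ideals $I$ once $k$ exceeds a bound depending only on $R$. For symbolic powers of primes this remains true in complete $F$-pure domains, but it fails in a complete intersection domain.
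\end{abstract}

\maketitle

\section*{Introduction}
Let $(R,\mm)$ be a Noetherian local ring with residue field $K$, and write $P^R_M(t)=\sum_i\dim_K\Tor_i^R(K,M)t^i$ for the Poincar\'e series of a finitely generated module $M$. If $L$ is a proper ideal, then no coefficient of $P_K^{R/L}(t)$ exceeds the corresponding coefficient of
\begin{equation}\label{serre}
\frac{P^R_K(t)}{1-t\,(P^R_{R/L}(t)-1)}.
\end{equation}
When the two series agree, $R\to R/L$ is called a {\em Golod homomorphism}. For $R$ regular and $L\subset\mm^2$ this says that $R/L$ is a {\em Golod ring}. See \cite{Av1,Av2} for background.

Levin \cite{Le} proved that $R\to R/\mm^k$ is Golod for large $k$. Herzog and Huneke \cite{HeHu} asked whether this is true for the powers of any proper ideal, and how large the exponent must be when $R$ is regular. For graded ideals in a polynomial ring of characteristic $0$ they showed that ordinary, symbolic and saturated powers are Golod from the second on. Their proof represents Koszul homology by Jacobians, and it needs both the grading and the characteristic. Without these hypotheses much less is known. Herzog and Ahangari Maleki \cite{HM} found a characteristic-free variant of the differential criterion, which covers powers of monomial ideals. In a regular local ring, $I^k$ and its integral closure are Golod for $k$ beyond a bound depending on $I$, by \cite{HWY} and \cite{AM}. The latter results rest on finite generation of Rees algebras, which fails for symbolic powers. As far as we know, it was open whether the symbolic powers of a prime in a power series ring are even eventually Golod.

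\medskip
In this paper we treat all regular local rings $S$, including those of mixed characteristic. Call a map of modules {\em Tor-vanishing} if it induces zero on $\Tor_i(K,-)$ for every $i\geq 0$. The main result of Section~\ref{val} is Theorem~\ref{criterion}, a criterion for Tor-vanishing and for Golodness in which fractional powers of an ideal take the place of its derivatives. In Section~\ref{regular} we apply it to an ideal $I$ whose associated primes have height at most $h$. Theorem~\ref{symbolic} says that the inclusion
\begin{equation}\label{inclusion}
I^{(k)}\subset I^{(n_1)}\cdots I^{(n_r)}\qquad\text{is Tor-vanishing whenever}\qquad k>\sum_{i=1}^r(n_i+h-1).
\end{equation}
In particular this holds for $I^{(hn+1)}\subset I^n$ and for $I^{(n+h)}\subset I^{(n)}$. It follows that $S/I^{(k)}$ is Golod for all $k\geq 2h$. There are parallel statements for ordinary powers, integral closures and saturations, and the exponent $2\dim S$ suffices for all of them and for all ideals.

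The containment in (\ref{inclusion}) goes back to Ein, Lazarsfeld and Smith \cite{ELS}, Hochster and Huneke \cite{HH02}, and Ma and Schwede \cite{MS}. Vanishing on $\Tor_0$ means that a factor $\mm$ can be inserted on the right. This is the refinement due to Hochster and Huneke \cite{HH07}, Takagi and Yoshida \cite{TY} and Johnson \cite{Jo} in equal characteristic, and to Murayama \cite{Mu1,Mu2} in general. Thus (\ref{inclusion}) extends that theorem from the generators to the entire minimal free resolution, with the same exponents. We follow \cite{Mu2}, and a sketch in \cite{HH02}, in extracting roots and applying the Brian\c{c}on--Skoda theorem in a big Cohen--Macaulay algebra. The new step is to insert, between the two extended ideals, two consecutive powers of an ideal generated by a regular sequence.

Section~\ref{singular} concerns singular rings, where ordinary and symbolic powers behave differently. The question on Levin's theorem has a positive answer in every Noetherian local ring, with an exponent independent of the ideal (Theorem~\ref{levin}). This is a short consequence of Huneke's uniform Artin--Rees theorem. For symbolic powers of primes we prove the same in complete $F$-pure domains (Theorem~\ref{fpure}). On the other hand, in every positive characteristic there is a complete intersection domain $R$ with a prime $P$ such that $R\to R/P^{(k)}$ fails to be Golod for infinitely many $k$ (Theorem~\ref{counter}).

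We do not claim that the bound $2h$ is optimal, and for graded ideals in characteristic $0$ the bound of \cite{HeHu} is better. However, the shift $h$ cannot be replaced by $1$ in general. In positive characteristic $P^{(2)}$ need not lie in $\mm P$ \cite{EM}, and $I^2\subset I$ need not be Tor-vanishing \cite{DNS}.

\section{A valuative condition for Golodness}\label{val}
Let $(S,\mm)$ be a regular local ring of dimension $d\geq1$. Let $S'$ be the completion of $S[Z]_{\mm S[Z]}$. It is a faithfully flat regular extension of $S$ with maximal ideal $\mm S'$ and infinite residue field. Let $S^+$ be the integral closure of $S'$ in an algebraic closure of its fraction field. By a valuation we mean a valuation of this algebraic closure which is nonnegative on $S^+$. Its value group is divisible.

For a finitely generated ideal $\fa$ of $S$, $S'$ or $S^+$, let $v(\fa)$ be the least value of a generator. For a rational number $s>0$ define the ideal
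\[
\fa_s=\{f\in S^+\;:\; v(f)\geq s\,v(\fa)\text{ for all valuations }v\}.
\]
If $n$ is an integer, then $\fa_n$ is the integral closure of $\fa^nS^+$, see \cite[Section 6.8]{SH}.

We use the following known result. Every complete Noetherian local domain $T$ has an algebra $B_T$ on which each system of parameters of $T$ is a regular sequence, and such that
\[
\overline{J^{n+r-1}}\subset J^nB_T\quad\text{for all $n\geq 1$ and all ideals $J\subset T$ with $r$ generators.}
\]
In characteristic $p$ one takes the absolute integral closure $T^+$, by \cite{HH92} and \cite[Theorem 7.1]{HH95}. In equal characteristic $0$ see \cite[7.7 and Theorem 7.14]{AS}. In mixed characteristic one takes the $p$-adic completion of $T^+$, by \cite{Bh} and \cite[Corollary 5.1]{RS}.

Let $T$ run through the directed set of module-finite extensions of $S'$ inside $S^+$. Choose an ultrafilter containing all the sets $\{T: T\supset T_0\}$, and let $B$ be the ultraproduct of the $B_T$. Then $B$ is an $S^+$-algebra with the following properties:
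\begin{enumerate}
\item[(B1)] $B$ is faithfully flat over $S$;
\item[(B2)] if $y_1,\ldots,y_d\in S^+$ and $y_1^m,\ldots,y_d^m$ is a system of parameters of $S'$, then $y_1,\ldots,y_d$ is a regular sequence on $B$;
\item[(B3)] if $\fc\subset S^+$ is generated by $r$ elements, then $\fc_{n+r-1}\subset\fc^nB$ for all $n\geq1$.
\end{enumerate}
Indeed, each $B_T$ is a balanced big Cohen--Macaulay algebra over the regular ring $S'$, hence faithfully flat \cite[6.7]{HH92}. Over a Noetherian ring, flatness is preserved by products and direct limits, and $\mm B\neq B$ since $\mm$ is finitely generated. This gives (B1). Each instance of (B2) or (B3) concerns finitely many elements of $S^+$, and holds in $B_T$ for all large $T$. So it holds in $B$.

For proper ideals $\fa,\fb$ of $S$ we write
\[
\fa\prec\fb\qquad\text{if}\qquad \fa_s\subset\fb B\ \text{ for some rational number }0<s<1.
\]
Note that $\fa_s$ decreases as $s$ increases.

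\begin{Theorem}\label{criterion}
Suppose that $\fa\prec\fb$. Then $\fa\subset\fb$, and this inclusion is Tor-vanishing. If in addition $\fb^2\subset\fa$, then $S/\fa$ is Golod.
\end{Theorem}

We need two facts about an arbitrary Noetherian local ring $(R,\mm)$ with residue field $K$. Throughout, $X$ denotes the minimal free resolution of $K$, which is a DG algebra \cite[Theorem 6.3.5]{Av2}. We use repeatedly that a composition of maps is Tor-vanishing if one of its factors is.

The first fact is essentially known; see \cite[Lemma 1.2]{RoS} for powers of $\mm$ and \cite[Lemma 2.1]{AM} for regular rings. We recall Golod's construction, which proves it in general.

\begin{Proposition}\label{golod}
Let $\fb^2\subset L\subset\fb$ be proper ideals of $R$. If $L\subset\fb$ is Tor-vanishing, then $R\to R/L$ is Golod.
\end{Proposition}

\begin{proof}
Set $A=X/LX$, so that $H(A)=\Tor^R(K,R/L)$. Let $z\in X_i$, $i\geq1$, represent a cycle of $A$. Then $\partial z$ is a cycle of $LX$, so by hypothesis $\partial z=\partial z'$ with $z'\in\fb X_i$. The cycle $z-z'$ of $X$ is a boundary. Hence there are cycles $z_j\in\fb A$ whose classes form a homogeneous basis of $H_{\geq1}(A)$. Since $\fb^2\subset L$, all products $z_jz_l$ are zero.

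Let $V$ be the free $R/L$-module with basis elements $e_j$ of degree $|z_j|+1$, and let $T(V)$ be its tensor algebra. Extend the differential of $A$ to $G=A\otimes T(V)$ by
\[
\partial(a\otimes e_jw)=\partial a\otimes e_jw+(-1)^{|a|}az_j\otimes w\qquad(a\in A,\ w\in T(V)).
\]
Its square is zero because $z_jz_l=0$. Splitting off the last tensor factor gives an exact sequence of complexes $0\to A\to G\to G\otimes V\to0$, whose connecting map sends $1\otimes e_j$ to $[z_j]$.

Clearly $H_0(G)=K$. Let $n\geq 1$ and suppose that $H_i(G)=0$ for $0<i<n$. As $V$ lives in degrees $\geq2$, we have $H_i(G\otimes V)=K\otimes V_i$ for $i\leq n+1$. So the connecting map is bijective in degree $n+1$ and injective in degree $n$, and $H_n(G)=0$. Thus $G$ is a free resolution of $K$ over $R/L$. It is minimal since $\fb\subset\mm$, and its ranks are the coefficients of (\ref{serre}).
\end{proof}

\begin{Lemma}\label{sandwich}
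Let $C$ be a faithfully flat $R$-algebra, and let $\fq\subset\sqrt{\mm C}$ be generated by a regular sequence $y_1,\ldots,y_d$ of $C$. Suppose that $\fa\subset\fb$ are ideals of $R$ with
\[
\fa C\subset\fq^{n+1}\subset\fq^n\subset\fb C
\]
for some $n\geq 1$. Then $\fa\subset\fb$ is Tor-vanishing.
\end{Lemma}

\begin{proof}
Let $\Lambda=\ZZ[Y_1,\ldots,Y_d]$ and $\nn=(Y_1,\ldots,Y_d)$. The Eagon--Northcott complex is a graded free resolution $F^{(j)}$ of $\nn^j$ whose $i$th term is generated in degree $j+i$. Hence $\nn^{n+1}\subset\nn^n$ lifts to a chain map $F^{(n+1)}\to F^{(n)}$ whose entries are linear forms.

Map $\Lambda$ to $C$ by $Y_i\mapsto y_i$. The Koszul complex shows that $\Tor_i^\Lambda(\Lambda/\nn,C)=0$ for $i>0$. The same then holds for $\Lambda/\nn^j$, which is filtered by copies of $\Lambda/\nn$. Therefore $F^{(j)}\otimes_\Lambda C$ is a resolution of $\fq^j$, and its terms are flat over $R$. Set $\bar C=C/\mm C$. We conclude that
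\begin{equation}\label{tormap}
\Tor^R(K,\fq^{n+1})\to\Tor^R(K,\fq^n)
\end{equation}
is induced by a map of free $\bar C$-complexes with entries in $\fq\bar C$.

The ring $\bar C$ is nonzero and the ideal $\fq\bar C$ is nilpotent. So there is an element $g\neq0$ of $\bar C$ with $g\fq=0$. This element kills the image of (\ref{tormap}), and hence the image of $\Tor^R(K,\fa C)\to\Tor^R(K,\fb C)$. By flatness the latter map is $\alpha\otimes_K\bar C$, where $\alpha\colon\Tor^R(K,\fa)\to\Tor^R(K,\fb)$ is the natural map. Thus $\alpha(\xi)\otimes g=0$ for all $\xi$. Since this tensor product is over a field, $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\fa_s\subset\fb B$ with $s<1$. Then $\fa\subset\fb B\cap S=\fb$. Write $\fa=(g_1,\ldots,g_r)$ and $\mm=(x_1,\ldots,x_d)$. Choose a positive integer $m$ with
\[
m-2d-r+1\geq sm.
\]
Fix $N\geq1$, and consider the ideals
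\[
\fe=(g_1,\ldots,g_r,x_1^{mN},\ldots,x_d^{mN})S',\qquad
\fc=(g_1^{1/m},\ldots,g_r^{1/m},x_1^N,\ldots,x_d^N)S^+.
\]
As $\fe$ is primary to the maximal ideal of $S'$, it has a reduction generated by a system of parameters $f_1,\ldots,f_d$. Let $\fq=(f_1^{1/m},\ldots,f_d^{1/m})S^+$. For every valuation we have $m\,v(\fq)=v(\fe)=m\,v(\fc)$. Applying (B3) to $\fq$ and to $\fc$ gives
\[
\fa\subset\fq_m\subset\fq^{m-d+1}B\qquad\text{and}\qquad \fq^{m-d}\subset\fc_{m-d}\subset\fc^{m-2d-r+1}B.
\]
A monomial of degree at least $sm$ in the generators of $\fc$ either involves some $x_i^N$ or belongs to $\fa_s$. Hence
\[
\fa B\subset\fq^{m-d+1}B\subset\fq^{m-d}B\subset(\fb+\mm^N)B.
\]
By (B1), (B2) and Lemma~\ref{sandwich}, the inclusion $\fa\subset\fb+\mm^N$ is Tor-vanishing.

Now let $z\in\fa X_i$ be a cycle. We have shown that $z\in\partial(\fb X_{i+1})+\mm^NX_i$ for every $N$. By Krull's intersection theorem, $z\in\partial(\fb X_{i+1})$. Thus $\fa\subset\fb$ is Tor-vanishing. In particular $\fa\subset\mm\fb\subset\mm^2$, so the last assertion follows from Proposition~\ref{golod}.
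\end{proof}

\section{Powers in regular local rings}\label{regular}
The notation of Section~\ref{val} remains in force. Let $I\subset S$ be a nonzero proper ideal and $\Pc$ a nonempty finite set of primes containing $I$. Set
\[
I^{(n)}=\bigcap_{P\in\Pc}(I^nS_P\cap S),\qquad h=\max_{P\in\Pc}\ell(IS_P),
\]
where $\ell$ denotes analytic spread. Recall that $1\leq\ell(IS_P)\leq\operatorname{height}P$. Taking for $\Pc$ the associated primes or the minimal primes of $I$ gives the two customary kinds of symbolic powers. Taking $\Pc=\{\mm\}$ gives the ordinary powers.

\begin{Theorem}\label{symbolic}
Let $n_1,\ldots,n_r\geq1$ and $k>\sum_{i=1}^r(n_i+h-1)$ be integers. Let $\fa$ be an ideal with $\fa S_P\subset\overline{I^kS_P}$ for all $P\in\Pc$, for instance $\fa=I^{(k)}$. Then $\fa\prec I^{(n_1)}\cdots I^{(n_r)}$. In particular the inclusion $\fa\subset I^{(n_1)}\cdots I^{(n_r)}$ is Tor-vanishing.
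\end{Theorem}

\begin{proof}
Fix $P\in\Pc$. We claim that there are an element $w\in S\setminus P$ and an ideal $\fc\subset IS'$ with $h$ generators such that
\[
v(w)+v(\fa)\geq k\,v(\fc)\quad\text{for all valuations } v.
\]
If $P=\mm$, take $w=1$ and a minimal reduction $\fc$ of $IS'$. If $P\neq\mm$, then the residue field of $S_P$ is infinite. So some ideal $J\subset I$ with $h$ generators becomes a reduction of $I$ in $S_P$. Integral closure commutes with localization, so $w\fa\subset\overline{J^k}$ for some $w\notin P$, and we take $\fc=JS'$.

Let $n$ be one of the $n_i$, let $\theta=(n+h-1)/k<1$, and let $f\in\fa_\theta$. Then
\[
v(wf)\geq\theta\,(v(w)+v(\fa))\geq(n+h-1)\,v(\fc).
\]
By (B3) we get $wf\in I^nB$, and by flatness $f\in(I^n:w)B\subset(I^nS_P\cap S)B$. Flat extension commutes with finite intersections. Therefore
\begin{equation}\label{onefactor}
\fa_{(n+h-1)/k}\subset I^{(n)}B.
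\end{equation}

Finally, put $e=\sum_i(n_i+h-1)$, so that $e/k<1$. If $f\in\fa_{e/k}$, choose $g\in S^+$ with $g^e=f$. Then $g\in\fa_{1/k}$, and (\ref{onefactor}) gives
\[
f=\prod_{i=1}^r g^{n_i+h-1}\in I^{(n_1)}\cdots I^{(n_r)}B.
\]
This proves the first assertion. The second follows from Theorem~\ref{criterion}.
\end{proof}

Let us call a proper ideal $\fa$ {\em valuatively Golod} if $\fb^2\subset\fa$ and $\fa\prec\fb$ for some ideal $\fb$. By Theorem~\ref{criterion}, $S/\fa$ is then a Golod ring. Like the strongly Golod ideals of \cite{HeHu}, these ideals are preserved by the usual operations.

\begin{Theorem}\label{classes}
Let $\fa$ and $\fa'$ be valuatively Golod ideals of $S$. Then the following ideals are valuatively Golod:
\begin{enumerate}
\item[(a)] $\fa\cap\fa'$ and $\fa\fa'$;
\item[(b)] $\fa:J^\infty$ for any ideal $J$, provided that it is proper;
\item[(c)] every ideal between $\fa$ and $\overline{\fa}$;
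\item[(d)] $I^{(k)}$ for all $k\geq2h$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose $\fb$, $\fb'$ and a common $s<1$ with $\fb^2\subset\fa$, $\fa_s\subset\fb B$, $(\fb')^2\subset\fa'$ and $\fa'_s\subset\fb'B$.

(a) We have $(\fa\cap\fa')_s\subset\fb B\cap\fb'B=(\fb\cap\fb')B$ and $(\fb\cap\fb')^2\subset\fa\cap\fa'$.

For the product, choose a rational number $\sigma$ with $s<\sigma<1$. Let $g_i$ and $g'_j$ be generators of $\fa$ and $\fa'$, and let $\rho$ be the number of pairs $(i,j)$. Choose $m$ such that $\sigma m$ is an integer and $\sigma m-\rho+1\geq sm$. Let $\fc\subset S^+$ be generated by the elements $g_i^{1/m}(g'_j)^{1/m}$. By (B3),
\[
(\fa\fa')_\sigma=\fc_{\sigma m}\subset\fc^{\sigma m-\rho+1}B\subset\fa_s\fa'_sB\subset\fb\fb'B.
\]
Moreover $(\fb\fb')^2\subset\fa\fa'$.

(b) Let $L=\fa:J^\infty=\fa:J^n$. For $w\in J^n$ and $f\in L_s$ we have $v(wf)\geq s\,(v(w)+v(L))\geq s\,v(\fa)$. Hence $f\in\fb B:J^n=(\fb:J^n)B$. Since $(\fb:J^n)^2\subset L$, the assertion follows.

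(c) Such an ideal contains $\fb^2$ and has the same value as $\fa$ under every valuation.

(d) Theorem~\ref{symbolic} gives $I^{(k)}\prec I^{(k-h)}$, and $(I^{(k-h)})^2\subset I^{(2k-2h)}\subset I^{(k)}$.
\end{proof}

\begin{Corollary}\label{powers}
Let $I$ be a nonzero proper ideal in a regular local ring $S$.
\begin{enumerate}
\item[(a)] If the associated primes of $I$ have height at most $h$, then the symbolic power $I^{(k)}$ defines a Golod ring for all $k\geq2h$.
\item[(b)] If $k\geq2\ell(I)$, then $I^k$, $\overline{I^k}$ and every proper saturation $I^k:J^\infty$ define Golod rings.
\item[(c)] Any finite product or intersection of ideals as in {\rm (a)} and {\rm (b)}, for varying $I$, defines a Golod ring.
\end{enumerate}
The conditions on $k$ hold for every $I$ as soon as $k\geq2\dim S$.\qed
\end{Corollary}

Localizing at the graded maximal ideal, one obtains the same statements for graded ideals in a polynomial ring over any field. The bound in (a) does not involve the number of variables.

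\section{Powers in singular local rings}\label{singular}
Now let $(R,\mm)$ be any Noetherian local ring. We begin with ordinary powers. The Tor-vanishing in the next theorem can also be extracted from the Artin--Rees theorems for syzygies of Eisenbud and Huneke \cite{EH}, for a fixed ideal, and of Aberbach, Hosry and Striuli \cite{AHS}. We give a direct proof from Huneke's theorem \cite[Theorem 4.12]{Hu}: for finitely generated modules $N\subset M$ over a Noetherian local ring, there is an integer $c$ with $I^{n+c}M\cap N\subset I^nN$ for all ideals $I$ and all $n\geq 0$.

\begin{Theorem}\label{levin}
There is an integer $c\geq1$, depending only on $R$, such that $I^{n+c}\subset I^n$ is Tor-vanishing for all proper ideals $I$ and all $n\geq0$. Consequently $R\to R/I^k$ is Golod for all proper ideals $I$ and all $k\geq2c$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{golod} with $\fb=I^{k-c}$, it suffices to prove the first assertion. We show by induction on $\dim M$ that every finitely generated module $M$ admits an integer $c$ for which all the inclusions $I^{n+c}M\subset I^nM$ are Tor-vanishing.

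Let $\Gamma=H^0_\mm(M)$ and choose $c_0$ with $\mm^{c_0}M\cap\Gamma=0$. Then $I^nM\cong I^n(M/\Gamma)$ for $n\geq c_0$. So if $c$ works for $M/\Gamma$, then $c+c_0$ works for $M$. This settles the case $\dim M\leq 0$, and allows us to assume that some $x\in\mm$ is regular on $M$.

Choose $c_1$ with $I^{n+c_1}M\cap xM\subset xI^nM$ for all $I$ and $n$, and let $c_2$ work for $M/xM$. Consider the exact sequence
\[
0\to I^{n+c_1}M\cap xM\to I^{n+c_1}M\to I^{n+c_1}(M/xM)\to0.
\]
By the choice of $c_2$, the image of $\Tor(K,I^{n+c_1+c_2}M)$ in $\Tor$ of the middle term comes from $\Tor$ of the left term. The inclusion of the left term in $I^nM$ is division by $x$, followed by multiplication by $x$ on $I^nM$. The latter map is Tor-vanishing. Hence $c_1+c_2$ works for $M$.
\end{proof}

We turn to the symbolic powers $P^{(k)}=P^kR_P\cap R$ of a prime ideal. The algebra $B$ of Section~\ref{val} is no longer available, but for $F$-pure rings a Frobenius splitting can replace it. The complex used below is a Skoda complex. Lazarsfeld and Lee \cite{LL} used such complexes to study the syzygies of multiplier ideals.

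\begin{Theorem}\label{fpure}
Let $R$ be a complete $F$-pure local domain of characteristic $p$. There is an integer $c\geq 1$, depending only on $R$, such that $P^{(n+c)}\subset P^{(n)}$ is Tor-vanishing for all primes $P$ and all $n\geq1$. Consequently $R\to R/P^{(k)}$ is Golod for all primes $P$ and all $k\geq2c$.
\end{Theorem}

\begin{proof}
Again only the first assertion needs proof, and we may assume that $P\neq0$. Let $x_1,\ldots,x_\nu$ be minimal generators of $\mm$. By the uniform Chevalley theorem \cite[Theorem 2.3]{HKV}, there is an integer $D\geq 1$ with $P^{(Dj)}\subset\mm^j$ for all primes $P$ and all $j$. Set
\[
c=\nu+2D(\nu+1),\qquad k=n+c,\qquad L=P^{(k)},\qquad L'=P^{(n)}.
\]
Then $L\subset\mm^N$ with $N=\lfloor k/D\rfloor\geq k/(2D)$. Choose $s\in\ZZ[1/p]$ with $n+\nu-1\leq ks\leq n+\nu$. We have $0<s<1$ and $(1-s)N\geq\nu+1$.

For a power $q$ of $p$ such that $sq$ is an integer, put $J_a=\mm^{aq}L^{sq}$ for $1\leq a\leq\nu+1$. Then $L^q=L^{(1-s)q}L^{sq}\subset J_{\nu+1}$. The Koszul complex $\Lambda$ on $x_1^q,\ldots,x_\nu^q$ has the subcomplex
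\begin{equation}\label{skoda}
0\to J_1\Lambda_\nu\to J_2\Lambda_{\nu-1}\to\cdots\to J_\nu\Lambda_1\to J_{\nu+1}\to0.
\end{equation}
We claim that it is exact for large $q$. Let $Y$ be the blow-up of $\mm L$. The $x_i^q$ generate the invertible sheaf $\mm^q\Oc_Y$, so replacing each $J_a$ by $J_a\Oc_Y$ gives an exact complex of sheaves. Fix $q_0$ with $sq_0\in\ZZ$. Then $Y$ is also the blow-up of $\mm^{aq_0}L^{sq_0}$, and $J_a$ is the $(q/q_0)$th power of this ideal. By Serre's theorems, for large $q$ each sheaf $J_a\Oc_Y$ has global sections $J_a$ and no higher cohomology. The claim follows, and we fix such a $q$.

A complete $F$-pure ring is $F$-split \cite[Lemma 1.2]{Fe}. So there is an additive map $\phi\colon R\to R$ with $\phi(1)=1$ and $\phi(f^qg)=f\phi(g)$ for all $f,g$. Since $R$ is a quotient of a regular local ring of dimension $\nu$, the ideal $PR_P$ is generated by $\nu$ elements. By the pigeonhole principle,
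\[
L^{sq}R_P\subset P^{(n+\nu-1)q}R_P\subset(P^n)^{[q]}R_P.
\]
Hence $w^qL^{sq}\subset(P^n)^{[q]}$ for some $w\notin P$. It follows that $w\phi(L^{sq})\subset P^n$, so $\phi(J_a)\subset L'$ for all $a$.

Let $E$ be the part of positive degree of the Koszul complex on $x_1,\ldots,x_\nu$, shifted so as to begin in degree $0$. Let $\epsilon\colon E\to R$ be the map given by $x_1,\ldots,x_\nu$. View (\ref{skoda}) as a resolution of $J_{\nu+1}$, with $R$ acting through $f\mapsto f^q$. Applying $\phi$ to coefficients maps this resolution to $L'\otimes E$, compatibly with the augmentations. Therefore $\phi\colon J_{\nu+1}\to L'$ factors, in the derived category of $R$, through $L'\otimes\epsilon$. Since $K\otimes\epsilon=0$ and $E$ is a finite free complex, $\phi\colon J_{\nu+1}\to L'$ is Tor-vanishing. Finally, the inclusion $L\subset L'$ is the $R$-linear map $L\to J_{\nu+1}$, $f\mapsto f^q$, followed by $\phi$.
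\end{proof}

Some hypothesis on the singularities is needed here. The following construction is suggested by Mahler's observation \cite{Ma} that in characteristic $p$ Frobenius produces unusually good rational approximations of algebraic functions.

\begin{Theorem}\label{counter}
Let $K$ be a field of characteristic $p>0$ and let $r\geq4$ be prime to $p$. Set
\begin{align*}
R&=K[[x,z,u,w,x',z',u',w']]/(w^r-zu^r,\ w'^{\,r}-z'u'^{\,r}),\\
P&=(z-x^r,\ w-xu,\ z'-x'^{\,r},\ w'-x'u')R.
\end{align*}
Then $R$ is a complete intersection domain and $P$ is a prime of height two. If $q>1$ is any power of $p$ with $q\equiv1\pmod r$, then $R\to R/P^{(q)}$ is not Golod.
\end{Theorem}

\begin{proof}
Identify $A=K[x,z,u,w]/(w^r-zu^r)$ with the subring $K[x,y^r,u,uy]$ of $\tilde A=K[x,y,u]$, by $z=y^r$ and $w=uy$. Let
\[
\nn=(x,z,u,w),\qquad \fp=(z-x^r,w-xu)=(x-y)\tilde A\cap A.
\]
Then $A/\fp=K[x,u]$. Since $A[1/u]=\tilde A[1/u]$ and $u\notin\fp$, we have $\fp^{(n)}=(x-y)^n\tilde A\cap A$ for all $n$. In particular
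\[
f=ux^q-wz^{(q-1)/r}=u(x-y)^q\in\fp^{(q)}.
\]

Put $n=\lceil q/2\rceil$. We claim that $f\notin\nn\fp^{(n)}$. Grade $\tilde A$ by the degree in $u$ and by the total degree in $x,y$, which we call weight. The parts of $A$ of $u$-degree $0$ and $1$ are $A_0=K[x,y^r]$ and $u(A_0+A_0y)$. The prime $(x-y)$ contracts to $(x^r-y^r)A_0$, and $x-y$ is a simple factor of $x^r-y^r$ because $p\nmid r$. So an element of $A_0$ divisible by $(x-y)^n$ is divisible by $(x^r-y^r)^n$. As $rn\geq2q$, this shows:
\begin{equation}\label{weight}
\text{$\fp^{(n)}\cap A_0$ has no nonzero element of weight less than $2q$.}
\end{equation}

Suppose that $f=xg_1+zg_2+ug_3+wg_4$ with bihomogeneous $g_i\in\fp^{(n)}$. Then $g_3=g_4=0$ by (\ref{weight}). Hence $\fp^{(n)}$ contains a nonzero element $u(\alpha+\beta y)$ of some weight $\delta<q$, with $\alpha,\beta\in A_0$. The element
\[
\beta x^q+\alpha y^{q-1}=\beta(x-y)^q+y^{q-1}(\alpha+\beta y)
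\]
lies in $A_0$, is divisible by $(x-y)^n$, and has weight $q+\delta-1<2q$. By (\ref{weight}) it is zero, so $x^q$ divides $\alpha$. Since $\delta<q$, we get $\alpha=0$ and then $\beta=0$. This contradiction proves the claim.

Let $A'$, $\fp'$, $f'$ be copies of $A$, $\fp$, $f$ in the primed variables. Set $C=A\otimes_KA'$ and $Q=\fp C+\fp'C$, so that $C/Q=K[x,u,x',u']$. The ring $R$ is the completion of $C$ at the origin, and $P=QR$. The extension $C\subset\tilde A\otimes_K\tilde A'$ is finite, with a single point over the origin. So $R$ embeds in a power series ring and is a domain. It has dimension $6$, and $R/P$ is regular of dimension $4$. As $QR$ is prime, $P^{(q)}=Q^{(q)}R$. We may therefore compute $\Tor$ over $C$.

Let $\fq=\fp^{(n)}C+\fp'^{(n)}C$. The ring $C/\fq$ embeds in
\[
(\tilde A\otimes_K\tilde A')/((x-y)^n,(x'-y')^n),
\]
so $\fq$ is $Q$-primary. Since $q\geq2n-1$, it contains $Q^q$, and hence $Q^{(q)}$. By the K\"unneth formula we obtain a homomorphism of algebras
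\[
\Tor^C(K,C/Q^{(q)})\to\Tor^C(K,C/\fq)=\Tor^A(K,A/\fp^{(n)})\otimes_K\Tor^{A'}(K,A'/\fp'^{(n)}).
\]
The elements $f,f'\in Q^{(q)}$ define classes of degree $1$ on the left. Their product maps to $[f]\otimes[f']$, which is nonzero by the claim. But if $R\to R/L$ is Golod, then all products of elements of positive degree in $\Tor^R(K,R/L)$ vanish \cite{Av1}. Thus $R\to R/P^{(q)}$ is not Golod.
\end{proof}

We do not know whether such an example exists among normal domains, or among complete local domains of characteristic $0$.

\end{document}
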